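\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{statement}[theorem]{Statement}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\ch}{\operatorname{ch}}

\title[A binomial criterion for virtual dimensions]{A binomial criterion for bounding virtual dimensions of Seiberg-Witten moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
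For a closed four-manifold with $b_1=0$ and $b_2^+=2k+1\ge 3$, we give a short proof that every mod $p^r$ basic class has virtual dimension at most $2r(p-1)-2$, provided that the prime $p$ does not divide $\binom{k}{r}$. Kato, Kishimoto, Nakamura and Yasui stated this bound under different congruence conditions and derived it from a theorem on the cohomotopy of complex projective spaces. We recover their bound in every case where that cohomotopy theorem is true, and we show that the cohomotopy theorem is false in the other cases. In those cases we prove a weaker result and leave their bound open.
\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

Let $X$ be a closed, connected, oriented, smooth four-manifold with $b_2^+\ge 2$. To a $\spin^c$ structure $\mathfrak{s}$ on $X$, Seiberg-Witten theory attaches a moduli space of virtual dimension $d(\mathfrak{s})$ and an integer $SW(\mathfrak{s})$. One calls $\mathfrak{s}$ a \emph{basic class} if $SW(\mathfrak{s})\ne 0$, and a \emph{mod $q$ basic class} if $q$ does not divide $SW(\mathfrak{s})$. The central question about the virtual dimension is the \emph{simple type conjecture} \cite[Conjecture 1.6.2]{KM}.

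\begin{conjecture}\label{simple type}
Every basic class satisfies $d(\mathfrak{s})=0$.
\end{conjecture}

Taubes \cite{Ta} proved this for symplectic manifolds, and Kato, Nakamura and Yasui \cite{KNY} proved it for mod 2 basic classes under a hypothesis on the cohomology ring. Bauer and Furuta \cite[Theorem 3.7]{BF} used K-theory to show that a positive virtual dimension forces divisibility of $SW(\mathfrak{s})$, and Baraglia and Konno \cite{BK} extended this to families.

Throughout the paper, $b_1=0$, $b_2^+=2k+1\ge 3$, and $p$ is a prime. Congruences are modulo $p$ unless we say otherwise, and $k=\sum k_ip^i$ and $r=\sum r_ip^i$ are expansions in base $p$. We study the inequality
\begin{equation}\label{bound}
  d(\mathfrak{s})\le 2r(p-1)-2.
\end{equation}
Kato, Kishimoto, Nakamura and Yasui state the following as their main theorem.

\begin{statement}[{\cite[Theorem 1.2]{KKNY}}]\label{KKNY statement}
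Let $1\le r<p(p-1)$, and assume:
\begin{enumerate}
  \item $k_0\ge\max\{r_0,1\}$;
  \item for each $3\le t\le r$ with $t\equiv k+2$, the integer $a=a(k,t)$ given by $k+(t-3)(p-1)=ap+1$ satisfies
  \begin{alignat*}{2}
    &3a+5\not\equiv 0&&(t\equiv 0,\ p>3)\\
    &a+2\not\equiv 0&&(t\equiv 1)\\
    &3a+4\not\equiv 0&&(t\equiv 3)\\
    &(2t-3)a+3t-5\not\equiv 0\qquad&&(t\equiv 4,\ldots,p-1).
  \end{alignat*}
\end{enumerate}
Then every mod $p^r$ basic class satisfies \eqref{bound}.
\end{statement}

They derive it from \cite[Theorem 2.1]{KKNY}, which they obtain by a long induction with Toda brackets. That theorem implies that, under the hypotheses above, every stable map $\C P^{k+r(p-1)}\to S^{2k}$ has degree divisible by $p^r$, where the degree is measured on $H^{2k}$. Our main theorem replaces all of these hypotheses by a single one.

\begin{theorem}\label{main}
Let $r\ge 1$. If $\binom{k}{r}\not\equiv 0\mod p$, then every mod $p^r$ basic class satisfies
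\[
  d(\mathfrak{s})\le 2r(p-1)-2.
\]
\end{theorem}

Given the Bauer-Furuta invariant, the proof needs only the Chern character and a count of terms in a power series. It uses no splitting of projective spaces, no stable stems and no Toda brackets. The Chern character step is that of Bauer and Furuta. For $r<p$, the count appears in \cite[Section 5]{KKNY}, where the case $r=1$ is credited to a referee. What we add is that the count works for every $r$, and that it gives everything the cohomotopy argument can give (Theorem \ref{converse} below).

\begin{corollary}\label{covered}
Statement \ref{KKNY statement} is true whenever $k_1\ge r_1$, and in particular whenever $r<p$.
\end{corollary}

\begin{proof}
Since $r<p^2$, Lucas' theorem gives $\binom{k}{r}\equiv\binom{k_0}{r_0}\binom{k_1}{r_1}$. Thus under condition (1), $\binom{k}{r}\not\equiv 0$ if and only if $k_1\ge r_1$.
\end{proof}

Theorem \ref{main} also applies outside the hypotheses of Statement \ref{KKNY statement}. It allows any $r$, it allows $(p,k,r)=(7,8,7)$, which violates condition (2), and it allows $k\equiv 0$.

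\begin{corollary}
If $p^s$ is the largest power of $p$ dividing $k$, then every mod $p$ basic class satisfies $d(\mathfrak{s})\le 2p^s(p-1)-2$.
\end{corollary}

\begin{proof}
Take $r=p^s$ in Theorem \ref{main}, noting that $\binom{k}{p^s}\equiv k_s\not\equiv 0$.
\end{proof}

\emph{We do not prove Statement \ref{KKNY statement} in full.} We call $(p,k,r)$ a \emph{remaining case} if it satisfies the hypotheses of that statement and $k_1<r_1$. Then $p$ is odd, $r\ge p$ and $\binom{k}{r}\equiv 0$. The next theorem shows that \cite[Theorem 2.1]{KKNY} is false in every remaining case.

\begin{theorem}\label{converse}
Let $p$ be odd and $1\le r<p(p-1)$. If $\binom{k}{r}\equiv 0\mod p$, then there is a stable map $\C P^{k+r(p-1)}\to S^{2k}$ whose degree is not divisible by $p^r$.
\end{theorem}

Remaining cases exist. One is $k=1$, $r=p$ for any odd $p$, which is the example given in \cite{KKNY} of an improvement on the Bauer-Furuta bound (see Example \ref{example}). In a remaining case, Theorem \ref{converse} shows that \eqref{bound} cannot be deduced merely from the fact that $SW(\mathfrak{s})$ is the degree of a stable map. A proof would need further information about four-manifolds, while a counterexample would disprove Conjecture \ref{simple type}. Section \ref{remaining} gives the weaker result that we can prove there. The corollaries in \cite[Section 1]{KKNY} and the adjunction inequalities of \cite[Theorem 1.9]{KKNY} use only $r<p$, so they are unaffected.


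\section{Upper bound}\label{upper bound}

In this section we prove Theorem \ref{main}. Let $x\in H^2(\C P^N;\Z)$ and $\iota\in H^{2k}(S^{2k};\Z)$ be the standard generators. A stable map $f\colon\C P^{k+n}\to S^{2k}$ with $n\ge 0$ has \emph{degree} $m$ if $f^*\iota=mx^k$. The number
\[
  d(\mathfrak{s})=2\left(\frac{c_1(\mathfrak{s})^2-\mathrm{sign}(X)}{8}-k-1\right)
\]
is even, because the fraction is the index of the Dirac operator. As in \cite{KKNY}, the only input from gauge theory is the Bauer-Furuta invariant, in the following form.

\begin{theorem}[{\cite[Section 3, especially Proposition 3.4]{BF}}]\label{BF}
If $d(\mathfrak{s})=2n\ge 0$, then there is a stable map $\C P^{k+n}\to S^{2k}$ of degree $SW(\mathfrak{s})$.
\end{theorem}

Write $v$ for the $p$-adic valuation on $\Q$, and $\Z_{(p)}$ for the ring of rationals with $v\ge 0$. Define $c_i\in\Q$ by
\[
  \left(\frac{\log(1+y)}{y}\right)^k=\sum_{i\ge 0}c_iy^i.
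\]
The first lemma is the argument behind \cite[Theorem 3.7]{BF}. Integrality conditions of this kind go back to Atiyah and Todd \cite{AT}.

\begin{lemma}\label{integrality}
If a stable map $f\colon\C P^{k+n}\to S^{2k}$ has degree $m$, then $mc_i\in\Z$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
The Chern character maps $K(\C P^{k+n})$ onto the subring $\Z[y]/(y^{k+n+1})$ of $H^*(\C P^{k+n};\Q)$, where $y=e^x-1$. The Bott class $\beta\in\widetilde{K}(S^{2k})$ satisfies $\ch\beta=\iota$. Hence this subring contains
\[
  \ch(f^*\beta)=mx^k=m\bigl(\log(1+y)\bigr)^k=\sum_{i=0}^nmc_iy^{k+i}.\qedhere
\]
\end{proof}

The second lemma extends the count in \cite[Section 5]{KKNY} to all $r$. Similar binomial criteria are known for Stirling numbers and higher order Bernoulli numbers \cite{Ad}.

\begin{lemma}\label{count}
We have $v(c_i)\ge-i/(p-1)$ for all $i$, and
\[
  p^rc_{r(p-1)}\equiv\binom{k}{r}\mod p\Z_{(p)}.
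\]
\end{lemma}

\begin{proof}
Multiplying out gives
\[
  c_i=(-1)^i\sum\frac{1}{n_1\cdots n_k},
\]
summed over the $k$-tuples of positive integers with $(n_1-1)+\cdots+(n_k-1)=i$. Every positive integer $n$ satisfies
\[
  n-1\ge p^{v(n)}-1\ge(p-1)v(n),
\]
with equality throughout only for $n=1$ and $n=p$. So each term has valuation at least $-i/(p-1)$, with equality exactly when every $n_j$ is $1$ or $p$. For $i=r(p-1)$ there are $\binom{k}{r}$ such terms, each equal to $p^{-r}$, and $(-1)^i\equiv 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{bound} fails. Since $d(\mathfrak{s})$ is even, $d(\mathfrak{s})\ge 2r(p-1)$. Then $SW(\mathfrak{s})\,c_{r(p-1)}$ is an integer by Theorem \ref{BF} and Lemma \ref{integrality}, while $v(c_{r(p-1)})=-r$ by Lemma \ref{count}. Hence $p^r$ divides $SW(\mathfrak{s})$, and $\mathfrak{s}$ is not a mod $p^r$ basic class.
\end{proof}


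\section{Cohomotopy computation}\label{cohomotopy}

In this section we prove Theorem \ref{converse}. Nothing here is needed for Theorem \ref{main}. Let $p$ be odd, and put
\[
  \nu(k,n)=\max\{-v(c_i)\mid 0\le i\le n\},
\]
which is non-negative because $c_0=1$. We show that Lemma \ref{integrality} is sharp at $p$ in the whole range considered in \cite{KKNY}.

\begin{theorem}\label{exact}
For $0\le n<p(p-1)^2$, the least $p$-adic valuation of the degree of a stable map $\C P^{k+n}\to S^{2k}$ is $\nu(k,n)$.
\end{theorem}

The least positive degree is a stable James number in the sense of \={O}shima \cite{O}. Computing such numbers by the $e$-invariant is a classical method, and we claim no novelty for it.

\subsection{The $e$-invariant}

Let $\pi^S_*$ denote the stable stems. View $\alpha\in\pi^S_{2i-1}$ as a stable map $S^{2k+2i-1}\to S^{2k}$, and let $C_\alpha$ be its mapping cone. Write $\iota$ and $\tau$ for the cohomology classes of the bottom and top cells of $C_\alpha$. If $\xi\in\widetilde{K}(C_\alpha)$ restricts to $\beta$, then
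\begin{equation}\label{e-invariant}
  \ch\xi=\iota+\lambda\tau
\end{equation}
for some $\lambda\in\Q$. The complex $e$-invariant is the homomorphism $e\colon\pi^S_{2i-1}\to\Q/\Z$ that sends $\alpha$ to the class of $\lambda$ \cite[Section 7]{A4}.

\begin{theorem}[Toda, Adams]\label{injective}
For $1\le j<p(p-1)$, the homomorphism $e$ is injective on the $p$-component of $\pi^S_{2j(p-1)-1}$.
\end{theorem}

Indeed, by Toda \cite{T} this $p$-component is cyclic of order $p^{1+v(j)}$; the same computation is used in \cite[Theorem 4.5]{KKNY}. By Adams (\cite[Theorems 1.5, 1.6 and Section 7]{A4} and \cite[Section 2]{A2}), the $p$-component of the image of $e$ in this stem also has order $p^{1+v(j)}$.

\subsection{Extension over a cell}

The first case of the next proof uses the power maps that underlie the $p$-local splitting of projective spaces \cite{MNT}.

\begin{lemma}\label{extension}
Let $1\le i<p(p-1)^2$, and let $f\colon\C P^{k+i-1}\to S^{2k}$ be a stable map of degree $m$ with $mc_i\in\Z_{(p)}$. Then there is a stable map $\C P^{k+i}\to S^{2k}$ of degree $um$ for some integer $u$ prime to $p$.
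\end{lemma}

\begin{proof}
Put $l=k+i$. The top cell of $\C P^l$ is attached by the Hopf map $\varphi\colon S^{2l-1}\to\C P^{l-1}$. A stable map $g\colon\C P^{l-1}\to S^{2k}$ with $g\circ\varphi=0$ therefore extends to $\C P^l$, and the extension has the same degree. Let $\alpha=f\circ\varphi\in\pi^S_{2i-1}$.

\smallskip
\noindent(1) Suppose that $p-1$ does not divide $i$. Let $q>0$ be a primitive root mod $p$, and let $\psi$ be the self-map of $\C P^{l-1}$ that raises each homogeneous coordinate to the $q$-th power. Then $\psi^*x=qx$, and $\psi$ is covered by a self-map of $S^{2l-1}$ of degree $q^l$. Hence $f\circ\psi\circ\varphi=q^l\alpha$, so $g=f\circ\psi-q^lf$ satisfies $g\circ\varphi=0$. The degree of $g$ is $q^k(1-q^i)m$, and $q^k(1-q^i)$ is prime to $p$.

\smallskip
\noindent(2) Suppose that $i=j(p-1)$, so that $j<p(p-1)$. The map $f$ induces a stable map of mapping cones $h\colon\C P^l\to C_\alpha$ with $h^*\iota=mx^k$ and $h^*\tau=\pm x^l$. For $\xi$ as in \eqref{e-invariant}, the class
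\[
  \ch(h^*\xi)=mx^k\pm\lambda x^l
\]
lies in $\Z[y]/(y^{l+1})$. Since $x^l=y^l$ in $H^*(\C P^l;\Q)$, its coefficient of $y^l$ is $mc_i\pm\lambda$. Thus $\lambda\in\Z_{(p)}$, so $e(\alpha)$ has order prime to $p$. By Theorem \ref{injective}, the $p$-primary part of $\alpha$ vanishes. The order $u$ of $\alpha$ is then prime to $p$, and $g=uf$ satisfies $g\circ\varphi=0$.
\end{proof}

\subsection{Computation}

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma \ref{integrality}, every degree has valuation at least $\nu(k,n)$. To attain this value, start from $p^{\nu(k,n)}$ times the pinch map $\C P^k\to S^{2k}$, and apply Lemma \ref{extension} for $i=1,\ldots,n$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $n=r(p-1)$, so that $n<p(p-1)^2$. Lemma \ref{count} gives $v(c_i)>-r$ for $i<n$. It gives the same for $i=n$, because $p$ divides $\binom{k}{r}$. Hence $\nu(k,n)<r$, and Theorem \ref{exact} applies.
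\end{proof}

\begin{example}\label{example}
Let $k=1$ and $r=p$. Condition (1) of Statement \ref{KKNY statement} holds. Condition (2) concerns only $t=3$, where $a=0$ and $3a+4\not\equiv 0$. So according to \cite[Theorem 2.1]{KKNY}, every stable map $\C P^{p^2-p+1}\to S^2$ has degree divisible by $p^p$. However, $c_i=(-1)^i/(i+1)$ and $p\le p^2-p+1<p^2$, so $\nu(1,p(p-1))=1$. By Theorem \ref{exact}, there is such a map whose degree is divisible by $p$ only once. For instance, some stable map $\C P^7\to S^2$ has degree not divisible by $9$, whereas divisibility by $27$ is claimed.
\end{example}


\section{Remaining cases}\label{remaining}

We finally record what can be proved in the cases of Statement \ref{KKNY statement} that Corollary \ref{covered} does not reach.

\begin{proposition}\label{weaker}
Let $(p,k,r)$ be a remaining case, and put $\nu=\nu(k,r(p-1))$.
\begin{enumerate}
  \item We have $1\le\nu\le r-1$, and every mod $p^\nu$ basic class satisfies \eqref{bound}.
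  \item If $k_2\ne 0$, then $\nu=r-1$.
\end{enumerate}
\end{proposition}

By Theorem \ref{exact}, no exponent larger than $\nu$ can be obtained from Theorem \ref{BF} alone.

\begin{proof}
(1) Since $k\not\equiv 0$, Lemma \ref{count} gives $v(c_{p-1})=-1$, so $\nu\ge 1$. The inequality $\nu\le r-1$ was shown in the proof of Theorem \ref{converse}. If \eqref{bound} fails, then $p^\nu$ divides $SW(\mathfrak{s})$ by Theorem \ref{BF} and Lemma \ref{integrality}.

(2) The Artin-Hasse series $E(z)=\exp\bigl(\sum_{j\ge 0}z^{p^j}/p^j\bigr)$ has coefficients in $\Z_{(p)}$ \cite[Chapter 7, Section 2]{R}. Substitute $y=E(z)-1$ in $p^\nu(\log(1+y))^k$. By the definition of $\nu$, the resulting series in $z$ has coefficients in $\Z_{(p)}$ up to degree $k+r(p-1)$. With $T=z^{p-1}/p$ and $N_j=(p^j-1)/(p-1)$, we have
\[
  \frac{\log(1+y)}{z}=\sum_{j\ge 0}p^{N_j-j}\,T^{N_j}\equiv 1+T\mod p^{p-1}\Z[[T]].
\]
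So the coefficient of $z^{k+r(p-1)}$ in $(\log(1+y))^k$ is $p^{-r}\bigl(\binom{k}{r}+p^{p-1}b\bigr)$ for some integer $b$. Since $k_0\ge r_0$, $k_1<r_1$ and $k_2>r_2=0$, subtracting $r$ from $k$ in base $p$ takes exactly one borrow. By Kummer's theorem, $\binom{k}{r}$ has valuation $1$, which is less than $p-1$. The coefficient therefore has valuation $1-r$, and so $\nu\ge r-1$.
\end{proof}

\begin{remark}
The binomial criterion can be written in the notation of Statement \ref{KKNY statement}. Assume $r<p(p-1)$ and condition (1). The integers $t\equiv k+2$ with $3\le t\le r+1$ are $t=k_0+2+jp$ for $0\le j<r_1$. They satisfy
\[
  a(k,t)-(t-3)=\frac{k-t+2}{p}\equiv k_1-j.
\]
Hence $\binom{k}{r}\not\equiv 0$ is equivalent to the following replacement for condition (2):
\[
  a(k,t)\not\equiv t-3\quad\text{for all }t\equiv k+2\text{ with }3\le t\le r+1.
\]
The two differences from condition (2) suggest where the argument in \cite{KKNY} goes wrong, although none of our proofs depends on this.

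First, for $t\equiv 4,\ldots,p-1$, the obstruction found in \cite[Lemma 4.14]{KKNY} is a unit multiple of $\frac{a+2}{t-1}+\frac{a+1}{t-2}$. Reversing one sign gives
\[
  \frac{a+2}{t-1}-\frac{a+1}{t-2}=\frac{t-3-a}{(t-1)(t-2)},
\]
which is nonzero mod $p$ exactly under the condition above.

Second, the value $t=r+1$ occurs when $k\equiv-1$ and $r\equiv 0$. For $k\equiv-1$, the proof of \cite[Theorem 4.19]{KKNY} counts a factor $p^2$ at the $p$-th step of its filtration, while \cite[Lemma 4.18]{KKNY} says that this step is an isomorphism.
\end{remark}


\end{document}
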